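\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=26truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\Z_{(2)}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lam}{\Lambda}
\newcommand{\PhiG}{\Phi_G}
\newcommand{\Phig}{\Phi_g}
\newcommand{\Phib}{\Phi_\beta}
\newcommand{\Filw}{\operatorname{Fil}^{W}}
\newcommand{\mt}{\widetilde m}
\newcommand{\GD}{\mathrm{D}}
\newcommand{\GW}{\mathrm{W}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\title[The basis theorem for Schur Eisenstein series]{A short proof of the basis theorem for Schur Eisenstein series}
\author{Claude}
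\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann and Yu that the Schur Eisenstein series of shapes with at most three columns are a basis of the quasimodular forms. Once the Eisenstein series are normalized as sums over the full lattice, the relevant change of basis is the identity modulo $2$. We also give direct proofs of their transition theorem and of their description of the $\sltwo$-action.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this note is a short proof of the basis theorem of Bachmann and Yu \cite{BY} for Schur Eisenstein series and Schur MacMahon series. It consists of two inductions, one on the Laurent coefficients of the Weierstrass $\wp$-function and one on the number of parts of a partition.

Let $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and let $B_k$ be the Bernoulli numbers. We work with the Eisenstein series
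\begin{equation}\label{eq:G}
  G_{2m}=\beta_{2m}+\frac1{(2m-1)!}\sum_{d,n\geq1}d^{2m-1}q^{dn},
  \qquad \beta_{2m}=-\frac{B_{2m}}{2\,(2m)!}\qquad(m\geq1).
\end{equation}
The series $G_2,G_4,G_6$ are algebraically independent and generate the $\Q$-algebra $\M$ of quasimodular forms of Kaneko and Zagier \cite{KZ,Za}. We denote its part of weight $k$ by $\M_k$ and put $F_{\leq k}\M=\bigoplus_{j\leq k}\M_j$.

Let $\Lam=\Q[p_1,p_2,\dots]$ be the ring of symmetric functions, with power sums $p_m$ and Schur functions $s_\lambda$. Bachmann and Yu consider the three algebra homomorphisms on $\Lam$ given by
\[
  \PhiG(p_m)=G_{2m},\qquad
  \Phig(p_m)=\sum_{n\geq1}\frac{q^{mn}}{(1-q^n)^{2m}},\qquad
  \Phib(p_m)=\beta_{2m},
\]
and set
\[
  G(\lambda)=\PhiG(s_\lambda),\qquad g(\lambda)=\Phig(s_\lambda),\qquad
  \beta(\lambda)=\Phib(s_\lambda).
\]
The \emph{Schur Eisenstein series} $G(\lambda)$ is a quasimodular form of weight $2|\lambda|$. Up to a power of $2\pi i$, it is Yu's Schur multiple Eisenstein series \cite{Yu} with all entries equal to $2$. The \emph{Schur MacMahon series} $g(\lambda)$ extend the generalized divisor sums of MacMahon \cite{McM}, which belong to the shapes with one column. The basis theorem is the following statement.

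\begin{mainthm}[{Bachmann--Yu \cite[Thm.~4.1]{BY}}]
Let $n\geq0$.
\begin{enumerate}[(i)]
\item The $G(\lambda)$ with $|\lambda|=n$ and $\lambda_1\leq3$ are a $\Q$-basis of $\M_{2n}$.
\item The $g(\lambda)$ with $|\lambda|\leq n$ and $\lambda_1\leq3$ are a $\Q$-basis of $F_{\leq2n}\M$.
\end{enumerate}
\end{mainthm}

For example, the expansion of $G_8$ in this basis is
\[
  G_8=12\,\bigl(G(2,2)-G(2,1,1)+G(1,1,1,1)\bigr).
\]

The only earlier proof we know is the one in \cite{BY}. It works in $\Zt[G_2,G_4,G_6]$, where $\Zt$ is the ring of fractions with odd denominator. It first shows that $G_{2m}$ lies in this ring, and then that it vanishes modulo $2$ for $m\geq4$. Next it expands sums over distinct indices in power sums, determines which terms survive modulo $2$, and finds an ordering in which the surviving terms form a triangular matrix. Part (ii) is deduced from a transition theorem between the two families.

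We keep three ingredients of that proof: the prime $2$, the Weierstrass equation, and the sums over distinct indices. The new point is to use the generators
\[
  u_m:=2G_{2m}
\]
and to weight a partition with $r$ parts by $2^r$. Every coincidence of summation indices then produces a factor $2$, whatever the sizes of the parts involved. So our matrix is the \emph{identity} modulo $2$. The congruence for $G_{2m}$, the expansion in power sums, the study of the surviving terms and the ordering all drop out. Part (ii) follows from the binomial series.

The one arithmetic fact left to prove is that $u_m\in\Zt[u_2,u_3]$ for $m\geq2$. This is a result of Gonz\'alez \cite[Thm.~7]{Go}, who obtained it from a recurrence of Popa by estimating valuations of binomial coefficients. We prove it by comparing one coefficient in the Weierstrass equation, where, as in \cite{BY}, only the odd number $2m+1$ has to be inverted. Finer $2$-adic properties of these polynomials are studied by Chiriac--Jorza \cite{CJ} and by Bachmann--van Ittersum \cite{BvI}, who apply them to products of two Eisenstein series. We use none of these results.

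Section~\ref{sec:basis} contains the complete proof of the Main Theorem. The paper \cite{BY} has two further main theorems, on the transition from $g$ to $G$ and on the $\sltwo$-action. They are not needed for the basis theorem, but they also admit short proofs, which we give in Section~\ref{sec:transition}.

\section{The two families and the basis theorem}\label{sec:basis}

\subsection{Symmetric functions}\label{subsec:sym}
Our reference for symmetric functions in variables $x_1,x_2,\dots$ is \cite[Ch.~I]{Mac}. For a partition $\lambda$ with $\ell(\lambda)=r$ parts put
\[
  \mt_\lambda=\sum_{i_1,\dots,i_r\ \text{distinct}}x_{i_1}^{\lambda_1}\cdots x_{i_r}^{\lambda_r},
  \qquad \mt_\varnothing=1 .
\]
This is a nonzero multiple of the monomial symmetric function $m_\lambda$. The same sum over all tuples $(i_1,\dots,i_r)$ is $p_{\lambda_1}\cdots p_{\lambda_r}$. Sorting the tuples according to which indices coincide gives the classical relation (cf.\ \cite{Do})
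\begin{equation}\label{eq:merge}
  p_{\lambda_1}\cdots p_{\lambda_r}
  =\mt_\lambda+\sum_{\substack{|\mu|=|\lambda|\\ \ell(\mu)<\ell(\lambda)}}a_{\lambda\mu}\,\mt_\mu,
  \qquad a_{\lambda\mu}\in\Z .
\end{equation}
Here $a_{\lambda\mu}$ counts the set partitions of $\{1,\dots,r\}$ for which adding the $\lambda_i$ within each block gives $\mu$.

Let $\Filw_k\Lam$ be the space of symmetric functions of degree at most $k$ in each variable. It has the basis $\{\mt_\lambda\mid\lambda_1\leq k\}$. A semistandard tableau contains each entry at most once per column, so $\Filw_k\Lam$ also contains the $s_\lambda$ with $\lambda_1\leq k$. These are linearly independent, and counting dimensions in each degree gives
\begin{equation}\label{eq:width}
  \Filw_k\Lam=\langle\,\mt_\lambda\mid\lambda_1\leq k\,\rangle_\Q
  =\langle\, s_\lambda\mid\lambda_1\leq k\,\rangle_\Q .
\end{equation}

\subsection{Eisenstein series}\label{subsec:eis}
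For $m\geq2$ the series $u_m=2G_{2m}$ is the sum of $\omega^{-2m}$ over all nonzero points $\omega$ of the lattice $2\pi i(\Z\tau+\Z)$. Put $c_0=1$, $c_1=0$ and $c_m=(2m-1)u_m$ for $m\geq2$. The Laurent expansion and the differential equation of the $\wp$-function of this lattice \cite[Ch.~1]{Ap} read
\begin{equation}\label{eq:wp}
  \wp(z)=\sum_{m\geq0}c_mz^{2m-2},\qquad
  \bigl(\tfrac12\wp'\bigr)^2=\wp^3-5c_2\,\wp-7c_3 .
\end{equation}

\begin{lem}\label{lem:odd}
For all $m\geq2$ we have $u_m\in\Zt[u_2,u_3]$.
\end{lem}

\begin{proof}
For $m\geq4$ the coefficient of $z^{2m-6}$ in the differential equation is
\[
  \sum_{i+j=m}(i-1)(j-1)\,c_ic_j=\sum_{i+j+k=m}c_ic_jc_k-5c_2c_{m-2}.
\]
Here $c_m$ has coefficient $-2(m-1)$ on the left and $3$ on the right. Hence $(2m+1)c_m\in\Z[c_2,\dots,c_{m-1}]$. Since $2m+1$ and $2m-1$ are odd, the lemma follows by induction on $m$.
\end{proof}

\subsection{The basis theorem}\label{subsec:basis}
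Let $R=\Zt[u_1,u_2,u_3]$. For an arbitrary partition $\lambda$ put
\[
  u_\lambda=u_{\lambda_1}\cdots u_{\lambda_{\ell(\lambda)}},\qquad
  N_\lambda=2^{\ell(\lambda)}\,\PhiG(\mt_\lambda)\in\M_{2|\lambda|}.
\]
By Lemma~\ref{lem:odd} every $u_\lambda$ lies in $R$. Those with $\lambda_1\leq3$ are the monomials in $u_1,u_2,u_3$, so they are a basis of $R$ over $\Zt$ and of $\M$ over $\Q$.

\begin{proof}[Proof of the Main Theorem]
(i) Applying $2^{\ell(\lambda)}\PhiG$ to \eqref{eq:merge} gives
\[
  u_\lambda=N_\lambda+\sum_{\substack{|\mu|=|\lambda|\\ \ell(\mu)<\ell(\lambda)}}
  2^{\ell(\lambda)-\ell(\mu)}a_{\lambda\mu}\,N_\mu .
\]
All coefficients in the sum are even integers, and $u_\lambda\in R$. By induction on $\ell(\lambda)$ we therefore have
\begin{equation}\label{eq:key}
  N_\lambda\in u_\lambda+2R\qquad\text{for every partition }\lambda .
\end{equation}
Now let $\lambda$ run over the partitions of $n$ with $\lambda_1\leq3$. By \eqref{eq:key}, the square matrix expressing the $N_\lambda$ in the basis $(u_\lambda)$ of $\M_{2n}$ has entries in $\Zt$ and is the identity modulo $2$. Its determinant is thus nonzero, and the $N_\lambda$ are a basis of $\M_{2n}$. By \eqref{eq:width} the $G(\lambda)$ have the same span as the $N_\lambda$. Having the same index set, they are a basis as well.

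(ii) By the binomial series,
\begin{equation}\label{eq:P}
  \Phig(p_j)=\sum_{d,n\geq1}\binom{d+j-1}{2j-1}q^{dn}
  =\frac1{(2j-1)!}\sum_{d,n\geq1}d\prod_{i=1}^{j-1}(d^2-i^2)\;q^{dn}.
\end{equation}
The polynomial $d\prod_{i=1}^{j-1}(d^2-i^2)$ is odd and monic of degree $2j-1$. Comparing with \eqref{eq:G}, we see that $\Phig(p_j)$ is $G_{2j}$ plus quasimodular forms of lower weight. Hence $g(\lambda)$ is $G(\lambda)$ plus quasimodular forms of lower weight, and (ii) follows from (i) by induction on $n$.
\end{proof}

\begin{ex}
In weight $8$, where $u_4=\frac37u_2^2$, the congruence \eqref{eq:key} can be read off from
\begin{align*}
  N_{(3,1)}&=u_1u_3-\tfrac67u_2^2, &
  N_{(2,1,1)}&=u_1^2u_2-4u_1u_3+\tfrac{10}7u_2^2,\\
  N_{(2,2)}&=u_2^2-\tfrac67u_2^2, &
  N_{(1,1,1,1)}&=u_1^4-12u_1^2u_2+32u_1u_3-\tfrac{60}7u_2^2 .
\end{align*}
\end{ex}

\begin{rem}
With $t^{\ell(\lambda)}$ in place of $2^{\ell(\lambda)}$, the proof of (i) applies to the specialization $p_m\mapsto u_m/t$ for every nonzero $t\in2\Zt$. The substitution $p_m\mapsto-p_m$ sends $s_\lambda$ to $(-1)^{|\lambda|}s_{\lambda'}$, where $\lambda'$ is the conjugate partition. So the case $t=-2$ shows that the $G(\lambda)$ with at most three \emph{rows} are also a basis of $\M$. Some condition on $t$ is necessary, since for $t=7/3$ the element $\mt_{(2,2)}=p_2^2-p_4$ is mapped to zero.
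\end{rem}

\section{The transition theorem and the \texorpdfstring{$\sltwo$}{sl2}-structure}\label{sec:transition}

We now prove the other two main theorems of \cite{BY}. Both proofs use the generating series of the elementary symmetric functions $e_r$ in the form
\begin{equation}\label{eq:C}
  C(z)=\sum_{r\geq0}(-1)^re_rz^{2r+1}=z\prod_{i\geq1}(1-x_iz^2)
  =z\exp\Bigl(-\sum_{m\geq1}\frac{p_m}{m}z^{2m}\Bigr),
\end{equation}
together with the substitution $v=2\sinh(z/2)$. In its trigonometric form, this substitution is the one used by Bachmann \cite{B} for single columns and in \cite{BY} for all shapes.

\subsection{The transition theorem}
Put $x^{[2j]}=\prod_{i=0}^{j-1}(x^2-i^2)$. The central factorial numbers $T(2m,2j)$ are the coefficients in $x^{2m}=\sum_{j=0}^mT(2m,2j)\,x^{[2j]}$. Let $\theta$ be the algebra endomorphism of $\Lam$ with
\begin{equation}\label{eq:theta}
  \theta(p_m)=\beta_{2m}+\sum_{j=1}^m\frac{(2j-1)!}{(2m-1)!}\,T(2m,2j)\,p_j .
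\end{equation}
It is an automorphism because $T(2m,2m)=1$.

\begin{thm}[{\cite{BY}}]\label{thm:transition}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\PhiG=\Phig\circ\theta$.
\item For $\lambda\neq\varnothing$ there is an expansion
\[
  G(\lambda)=\beta(\lambda)+\sum_{0<|\mu|<|\lambda|}d_\lambda(\mu)\,g(\mu)+g(\lambda)
\]
with $d_\lambda(\mu)\in Z_{|\lambda|-|\mu|}$, where $Z_k=\sum_{\nu\vdash k}\Z\,\beta(\nu)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Insert $d^{2m-1}=\sum_{j=1}^mT(2m,2j)\,d^{[2j]}/d$ into \eqref{eq:G}. By \eqref{eq:P} the result is $G_{2m}=\Phig(\theta(p_m))$.

(ii) We need two classical expansions,
\[
  \log\frac vz=-\sum_{m\geq1}\frac{\beta_{2m}}{m}z^{2m},\qquad
  \frac{v^{2j}}{(2j)!}=\sum_{m\geq j}T(2m,2j)\frac{z^{2m}}{(2m)!}.
\]
The first is obtained by integrating $\frac12\coth\frac z2-\frac1z=\sum_{m\geq1}B_{2m}z^{2m-1}/(2m)!$. For the second (see \cite{BSSV}), note that $f_j=v^{2j}/(2j)!$ is even and satisfies $f_j''=f_{j-1}+j^2f_j$ for $j\geq1$. Its Taylor coefficients therefore obey the recursion $T(2m+2,2j)=T(2m,2j-2)+j^2T(2m,2j)$, which comes from $x^2x^{[2j]}=x^{[2j+2]}+j^2x^{[2j]}$. The values for $m=0$ and for $j=0$ also agree.

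Inserting the two expansions into the exponential in \eqref{eq:C} gives
\begin{equation}\label{eq:thetaC}
  \Phib\bigl(C(z)\bigr)=v,\qquad \theta\bigl(C(z)\bigr)=C(v).
\end{equation}
Let $\Lam_{\Z,k}=\bigoplus_{\nu\vdash k}\Z s_\nu$ be the group of integral symmetric functions of degree $k$. Then $Z_k=\Phib(\Lam_{\Z,k})$, and so $Z_kZ_l\subseteq Z_{k+l}$. By the first identity in \eqref{eq:thetaC}, the coefficient of $z^{2r+1}$ in $v^{2k+1}$ lies in $Z_{r-k}$. By the second, $\theta(e_r)\in\sum_{k\leq r}Z_{r-k}\,e_k$. As $s_\lambda$ is an integral combination of products of the $e_r$ of total degree $|\lambda|$, we get
\[
  \theta(s_\lambda)\in\sum_{k\leq|\lambda|}Z_{|\lambda|-k}\,\Lam_{\Z,k}.
\]
By \eqref{eq:theta}, the part of top degree is $s_\lambda$ and the constant term is $\beta(\lambda)$. Now apply $\Phig$ and use (i).
\end{proof}

\subsection{The \texorpdfstring{$\sltwo$}{sl2}-triple}
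On $\M$ let $\GD=q\frac d{dq}$ and $\delta=-\frac12\frac{\partial}{\partial G_2}$, and let $\GW$ act on $\M_k$ as multiplication by $k$. Let $D_\Lam,W_\Lam,\delta_\Lam$ be the derivations of $\Lam$ given by
\[
  D_\Lam e_r=3e_1e_r-(r+1)(2r+3)e_{r+1},\qquad
  W_\Lam p_m=2m\,p_m,\qquad
  \delta_\Lam=-\frac12\frac{\partial}{\partial p_1}.
\]
With $e_0=1$ and $e_r=0$ for $r<0$, the first formula holds for all $r\in\Z$.

\begin{thm}[{\cite{BY}}]\label{thm:sl2}
\leavevmode
\begin{enumerate}[(i)]
\item We have $[W_\Lam,D_\Lam]=2D_\Lam$, $[W_\Lam,\delta_\Lam]=-2\delta_\Lam$ and $[\delta_\Lam,D_\Lam]=W_\Lam$.
\item We have $\PhiG\circ D_\Lam=\GD\circ\PhiG$, $\PhiG\circ W_\Lam=\GW\circ\PhiG$ and $\PhiG\circ\delta_\Lam=\delta\circ\PhiG$.
\item Let $\lambda$ have $k$ columns. Then
\[
  \delta\,G(\lambda)=-\frac12\sum_{\mu=\lambda-\square}G(\mu),\qquad
  \GD\,G(\lambda)=\PhiG(D_\Lam s_\lambda),
\]
where $\mu$ ranges over the shapes contained in $\lambda$ with one box fewer. If $r_{ij}=\lambda'_i-i+j$ and $M_{ij}$ is the minor of $(e_{r_{ij}})_{1\leq i,j\leq k}$ without row $i$ and column $j$, then
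\begin{equation}\label{eq:Ds}
  D_\Lam s_\lambda=3k\,e_1s_\lambda
  -\sum_{i,j=1}^k(-1)^{i+j}(r_{ij}+1)(2r_{ij}+3)\,e_{r_{ij}+1}M_{ij}.
\end{equation}
Only shapes with at most $k+1$ columns occur in its Schur expansion.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The first two relations say that $D_\Lam$ and $\delta_\Lam$ have degrees $1$ and $-1$. By \eqref{eq:C} we have $\delta_\Lam e_r=-\frac12e_{r-1}$, and therefore
\[
  [\delta_\Lam,D_\Lam]\,e_r=\tfrac12\bigl((r+1)(2r+3)-r(2r+1)-3\bigr)e_r=2r\,e_r=W_\Lam e_r .
\]

(ii) It is enough to check each identity on a set of generators of $\Lam$. The last two hold on the $p_m$, since $G_{2m}$ has weight $2m$ and lies in $\Q[G_4,G_6]$ for $m\geq2$. For the first, put $F(z)=\PhiG(C(z))$. Theorem~\ref{thm:transition}(i), \eqref{eq:thetaC} and the Jacobi triple product give the well-known theta quotient (cf.\ \cite{AR} and \cite[\S5.5]{BCIP})
\[
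  F(z)=v\prod_{n\geq1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}
  =\frac1{\eta^3}\sum_{n\in\Z}(-1)^nq^{(n+1/2)^2/2}e^{(n+1/2)z},
\]
where $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$. Each term of the sum is annihilated by $\GD-\frac12\partial_z^2$, and $\GD\eta=-G_2\eta$. Hence $\GD F=3G_2F+\frac12\partial_z^2F$. The coefficient of $z^{2r+1}$ in this equation gives $\GD\,\PhiG(e_r)=\PhiG(D_\Lam e_r)$.

(iii) The first two formulas follow from (ii) and the adjoint form $\partial s_\lambda/\partial p_1=\sum_{\mu=\lambda-\square}s_\mu$ of Pieri's rule. Applying the derivation $D_\Lam$ to the Jacobi--Trudi formula $s_\lambda=\det(e_{r_{ij}})$ gives \eqref{eq:Ds}. Its right-hand side is a combination of products of at most $k+1$ elementary symmetric functions. It thus lies in $\Filw_{k+1}\Lam$, and the last claim follows from \eqref{eq:width}.
\end{proof}

\end{document}
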